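\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
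\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}

\title[Rectangular superpolynomials of two-strand torus knots]{Compact formulas and positivity for rectangular superpolynomials of two-strand torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Cherednik's positivity conjecture for the DAHA superpolynomials of all torus knots $T(2,2m+1)$, colored by arbitrary rectangles. The proof starts from a compact formula, with one factorized term for each descent-free sorted tableau on two letters, in the sense of Corteel, Haglund, Mandelshtam, Mason and Williams. We then identify this formula with the character of a space of sections on a variety of Lagrangian submodules. For the trefoil we also give a manifestly positive sum over sorted tableaux.
\end{abstract}

\maketitle

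\section{Introduction}

The \emph{DAHA superpolynomials} of Cherednik \cite{Ch1} are polynomials in $q$, $t$ and $a$, indexed by a torus knot and a partition $\lambda$ called the color. They are built from the Macdonald polynomial $P_\lambda$. They deform the colored HOMFLY-PT polynomials, and they agree with the refined Chern--Simons invariants of Aganagic and Shakirov \cite{AS,GN}. Their coefficients can be negative, already for $\lambda=(2,1)$. Cherednik conjectured that the coefficients are nonnegative when $\lambda$ is a rectangle \cite[\S2.2]{Ch1}; see also \cite[Conjecture 2.3]{EG}.

His companion conjectures on stabilization and duality were proved in \cite{Ch2,GN}, and positivity is singled out in \cite{CD} as the one that remains. Single rows and columns can be reached through the rational shuffle theorem \cite{Me} and through link homology \cite{HM}. For other rectangles there are computed examples, such as the $2\times3$ trefoil in \cite{Ch1}, and conjectural formulas for twist knots \cite{KM,KNTZ}. We know of no nontrivial knot for which positivity has been proved for all rectangles.

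In a different direction, Corteel, Haglund, Mandelshtam, Mason and Williams \cite{CHMMW} compressed the formula of Haglund, Haiman and Loehr \cite{HHL} for the modified Macdonald polynomials. They keep only a small set of \emph{sorted tableaux}, and they control the remaining terms by local moves whose effect on the weight is known, the inversion flips of Loehr and Niese \cite{LN}. A $t$-multinomial coefficient then accounts for each family of terms.

Here we prove Cherednik's conjecture for every two-strand torus knot $T(2,2m+1)$ and every rectangle. We have three main results. The first (Theorem~\ref{thm:compact}) is a compact formula. Its terms are indexed by sorted tableaux, they carry the same $t$-multinomials as in \cite{CHMMW}, and they are determined one local move at a time. The second (Theorem~\ref{thm:pos}) is positivity, which we deduce from the compact formula by geometry. The third (Theorem~\ref{thm:trefoil}) is a positive tableau formula for the trefoil. The third result uses the flips of \cite{CHMMW} directly. Our arguments are special to two strands, and we make no claim about other torus knots.

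Several ingredients come from elsewhere. The vanishing on hook alphabets used in Section~\ref{sec:compact} is the one studied by Sergeev and Veselov \cite{SeV}, and our weights resemble those in the $BC_n$ sums of Rains \cite{Ra}. Section~\ref{sec:pos} relies on theorems of Haiman \cite{Ha} and Ginzburg \cite{Gi}. The sheaf built there is modeled on the kernels of \cite{BKR,Ar}, and the weight estimate is Teleman's \cite{Te}.

Section~\ref{sec:def} fixes notation and recalls the background. Sections~\ref{sec:compact}, \ref{sec:pos} and \ref{sec:trefoil} treat the three results in turn, and the last of them ends with two open problems.

\section{Definitions}\label{sec:def}

As in \cite{CHMMW}, we draw the parts of a partition as columns. Rows and columns are numbered from $0$. Column $j$ of $\lambda$ has height $\lambda_j$, row $i$ has length $\lambda'_i$, and the cell $(i,j)$ in row $i$ and column $j$ has \emph{weight} $q^it^j$. Let $B_\lambda$ and $T_\lambda$ be the sum and the product of the weights of the cells. A bar denotes the substitution $(q,t)\mapsto(q^{-1},t^{-1})$. Throughout,
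\[
\mu=(r^s),\qquad n=rs,\qquad M=(1-q)(1-t),\qquad \theta=q^{2r-1}t^{2s-1}.
\]
For $\nu\subseteq\mu$, let $\nu^c$ be the partition obtained by rotating $\mu\setminus\nu$ through a half turn.

A \emph{filling} of $\mu$ assigns a positive integer to each cell. A \emph{descent} is a cell whose entry exceeds the entry below it, and $\maj$ is the sum of $r-i$ over the descents $(i,j)$. Let $\chi(b,c)$ be $1$ if $b>c$ and $0$ otherwise. The statistic $\inv$ is the sum of
\begin{equation}\label{eq:triple}
\chi(b,b')+\chi(b',c)-\chi(b,c)
\end{equation}
over all pairs of cells in a common row. Here $b$ is the left entry, $b'$ is the right entry, and $c$ is the entry below $b$, with $c=\infty$ in the bottom row.

\begin{definition}
A filling is a \emph{sorted tableau} if, for any two distinct adjacent columns, the quantity \eqref{eq:triple} is zero in the lowest row where they differ. If the distinct columns of $\sigma$ occur $u_1,u_2,\dots$ times, let $\perm_t(\sigma)$ be the $t$-multinomial coefficient $\binom{s}{u_1,u_2,\dots}_t$.
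\end{definition}

\begin{theorem}[{\cite[Section 3]{CHMMW}}]\label{thm:families}
The fillings of $\mu$ split into families $\mathcal F(\sigma)$, one for each sorted tableau $\sigma$. The members of $\mathcal F(\sigma)$ arise from $\sigma$ by inversion flips, which only permute entries within rows, and
\[
\sum_{\sigma'\in\mathcal F(\sigma)}q^{\maj(\sigma')}t^{\inv(\sigma')}=q^{\maj(\sigma)}t^{\inv(\sigma)}\perm_t(\sigma).
\]
\end{theorem}

The sorted tableaux with entries in $\{1,2\}$ and no descents correspond to the partitions $\nu\subseteq\mu$. The tableau $\sigma_\nu$ has, for each $j<s$, one column containing exactly $\nu_j$ entries equal to $2$.

We use plethystic notation, with $\Exp[X]=\sum_k h_k[X]$. If $L=\sum_w l_w w$ is a Laurent polynomial in $q,t$ with integer coefficients and no constant term, then $\Exp[L]$ means $\prod_w(1-w)^{-l_w}$. Let $\Ht_\lambda$ be the modified Macdonald polynomial. Define operators by
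\[
\nabla\Ht_\lambda=T_\lambda\Ht_\lambda,\qquad
\nabla'\Ht_\lambda=(-1)^{|\lambda|}T_\lambda\Ht_\lambda,\qquad
\tau f=f[X+1].
\]
We need four standard facts. The first three are in \cite[Chapter VI]{Mac}, and the last is Tesler's identity \cite{GHT}.
\begin{enumerate}
\item[(M1)] Every multiple of $\Ht_\mu$ lies in the span of the $\Ht_\lambda$ with $\lambda\supseteq\mu$.
\item[(M2)] $\Ht_\lambda[1-u]=\prod_{(i,j)\in\lambda}(1-uq^it^j)$.
\item[(M3)] $\Ht_\lambda[X+(t-1)y]$ is a combination of those $\Ht_\kappa[X]$ for which $\kappa\subseteq\lambda$ and $\lambda/\kappa$ has at most one cell in each row. The same holds for $\Ht_\lambda[X+(q-1)z]$, with columns in place of rows.
\item[(M4)] $\nabla'\bigl(\Exp[-X/M]\,\tau\Ht_\lambda\bigr)=\Exp[X/M]\Exp[-XB_\lambda]$.
\end{enumerate}

Let $D_kf$ be the coefficient of $z^k$ in $\Exp[-zX]\,f[X+M/z]$. Regard a symmetric function $f$ of degree $d$ as a multiplication operator. Then $f^{1,1}=\nabla f\nabla^{-1}$ is a noncommutative polynomial in the $D_k$, homogeneous of degree $d$, and replacing every $D_k$ by $D_{k+1}$ gives an operator $f^{1,2}$ \cite{BGLX}.

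\begin{definition}
For a partition $\lambda$ and $m\ge0$, put $F_\lambda=\Ht_\lambda^{1,2}\cdot1$ and
\[
\cH_m(\lambda)=\left.\frac{(\nabla^mF_\lambda)[1-u]}{\Ht_\lambda[1-u]}\right|_{u=-a}.
\]
\end{definition}

Conjugation by $\nabla$ and the shift $D_k\mapsto D_{k+1}$ are the two generators of Cherednik's $SL_2(\mathbb Z)$ action, written in the stable limit of the spherical DAHA. This gives the following description of the superpolynomial.

\begin{theorem}[\cite{SV,GN}]\label{thm:GN}
The DAHA superpolynomial of $T(2,2m+1)$ with color $\lambda$ equals $\cH_m(\lambda)$, up to a signed monomial factor and the replacement of some variables by their inverses.
\end{theorem}

Cherednik's normalization has constant term $1$. His conjecture for $T(2,2m+1)$ therefore says that all coefficients of $\cH_m(\mu)$ have the same sign.

\section{A compact formula for two-strand superpolynomials}\label{sec:compact}

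To state the formula we need a weight for each tableau $\sigma_\nu$. For any partition $\lambda$, put
\begin{align*}
N_\lambda&=\bar B_\lambda+qtB_\lambda-MB_\lambda\bar B_\lambda,\qquad\qquad E_\lambda=M\bar B_\lambda-qt,\\
R_\lambda&=h_2[E_\lambda]/M=(1+qt)h_2[\bar B_\lambda]-(q+t)e_2[\bar B_\lambda]-qt\bar B_\lambda .
\end{align*}

\begin{definition}
For $\nu\subseteq\mu$, let $C_\nu=q^rB_\nu+t^sB_{\nu^c}$, and let $d_\nu$ be the product of the $n$ monomials in $C_\nu$. Define $\wt(\nu)=\Exp[\Theta_\nu]$, where
\begin{equation}\label{eq:Theta}
\Theta_\nu=N_\nu-(q^r+t^s)\bar B_\nu+\theta q^{-2r}R_\nu+\theta t^{-2s}R_{\nu^c}.
\end{equation}
\end{definition}

We check in Section~\ref{sec:move} that $\Theta_\nu$ has no constant term.

\begin{theorem}\label{thm:compact}
For all $m\ge0$ we have $\cH_m(\mu)=(-1)^nT_\mu^{m+2}\,\cP_m$, where
\[
\cP_m=\sum_{\nu\subseteq\mu}\wt(\nu)\,d_\nu^{\,m-1}\prod_{w\in C_\nu}(1+aw).
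\]
\end{theorem}

\begin{remark}
The factors of $\wt(\nu)$ that do not involve $q$ multiply to $\perm_t(\sigma_\nu)$. Indeed, let $u_h$ count the $j<s$ with $\nu_j=h$. We have $N_\nu=\sum(q^{\mathrm{leg}+1}t^{-\mathrm{arm}}+q^{-\mathrm{leg}}t^{\mathrm{arm}+1})$, summed over the cells of $\nu$, so this term contributes $1/\prod_{h\ge1}(t;t)_{u_h}$. The second term of \eqref{eq:Theta} contributes $(t;t)_s/(t;t)_{u_0}$. The last two contribute nothing, since by Lemma~\ref{lem:sym} the exponents of $q$ in $R_\nu$ and $R_{\nu^c}$ lie between $2-2r$ and $0$.
\end{remark}

\begin{example}\label{ex:two}
For $\mu=(2)$, the partitions $\nu=\emptyset,(1),(2)$ have $C_\nu=t+qt,\ q^2+t,\ q^2+q^3$ and weights
\[
\frac{1}{(1-q/t)(1-q^2/t)},\qquad \frac{1+q}{(1-t/q)(1-q^3/t)},\qquad \frac1{(1-t/q^2)(1-t/q^3)}.
\]
Summing gives $\cP_1=1+a(1+q)(q^2+t)+a^2(q^5+q^3t+q^2t+qt^2)$. Inverting $q$ and $a$ and multiplying by $q^5a^2$ gives the familiar trefoil superpolynomial
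\[
1+q^2t+q^3t+q^4t^2+a(q^2+q^3+q^4t+q^5t)+a^2q^5 .
\]
\end{example}

Let $\rho(\nu)$ be the partition of $2n$ obtained by placing $\nu$ on top of $\mu$ and $\nu^c$ to the right of $\mu$. Thus $B_{\rho(\nu)}=B_\mu+C_\nu$. The rest of this section proves the next proposition. By (M2), it gives Theorem~\ref{thm:compact} once we know that $\sum_\nu\wt(\nu)=1$, which is shown in Section~\ref{sec:finish}.

\begin{proposition}\label{prop:expansion}
There is a scalar $c$ such that
\[
F_\mu=c\sum_{\nu\subseteq\mu}\frac{\wt(\nu)}{d_\nu}\Ht_{\rho(\nu)}
\qquad\text{and}\qquad
c\sum_{\nu\subseteq\mu}\wt(\nu)=(-1)^nT_\mu^2 .
\]
\end{proposition}

\subsection{A linear relation among the coefficients}

Write $F_\mu=\sum_{|\rho|=2n}c_\rho\Ht_\rho$. For $|\rho|=2n$, define
\[
\Xi_\rho=\prod_{k=1}^{s-1}\prod_{i=0}^{2n-1}\bigl(1-y_kq^it^{\rho'_i}\bigr)\cdot\prod_{k=1}^{r-1}\prod_{j=0}^{2n-1}\bigl(1-z_kq^{\rho_j}t^j\bigr).
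\]

\begin{lemma}\label{lem:relation}
We have $\sum_\rho c_\rho\Xi_\rho=0$. Moreover,
\begin{equation}\label{eq:lowest}
\sum_\rho c_\rho\Exp[-XB_\rho]=T_\mu^2\Ht_\mu+(\text{terms of higher degree in }X).
\end{equation}
\end{lemma}

\begin{proof}
From the definition of $D_k$ we get
\[
\tau D_{k+1}\tau^{-1}=D_{k+1}-D_k=-\Exp[X/M]\,D_k\,\Exp[-X/M].
\]
Hence $\tau\Ht_\mu^{1,2}\tau^{-1}=(-1)^n\Exp[X/M]\,\Ht_\mu^{1,1}\Exp[-X/M]$. Applying this to $1$ and using (M4) gives
\begin{equation}\label{eq:tesler}
\Exp[X/M]\sum_\rho c_\rho\Exp[-XB_\rho]=(-1)^n\,\nabla'\nabla\bigl(\Ht_\mu\cdot\nabla^{-1}\Exp[-X/M]\bigr).
\end{equation}
The term of lowest degree on the right is $T_\mu^2\Ht_\mu$, which proves \eqref{eq:lowest}.

By (M1), the right side of \eqref{eq:tesler} involves only $\Ht_\lambda$ with $\lambda\supseteq\mu$. Substitute
\[
X=(t-1)(y_1+\dots+y_{s-1})+(q-1)(z_1+\dots+z_{r-1}).
\]
Each such $\Ht_\lambda$ then vanishes. Indeed, $\lambda$ contains the cell $(r-1,s-1)$, so after the $r+s-2$ removals in (M3) the cell $(0,0)$ is still present. Finally, $(1-t)B_\rho=\sum_iq^i(1-t^{\rho'_i})$ and $(1-q)B_\rho=\sum_jt^j(1-q^{\rho_j})$. So $\Exp[-XB_\rho]$ becomes $\Xi_\rho$ divided by a polynomial that is independent of $\rho$.
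\end{proof}

\subsection{Reduction to sorted tableaux}

A \emph{column step} enlarges a partition by adding one or more cells to a single column, and a \emph{row step} does the same for a row. The \emph{value} of a step is the inverse of the weight of its topmost or rightmost new cell. A partition that does not contain $(i,j)$ can be built from $\emptyset$ by at most $j$ column steps followed by at most $i$ row steps.

\begin{lemma}\label{lem:steps}
Suppose that $\lambda$, of size at most $2n$, is obtained from $\lambda^0$ by at most $s-1$ column steps and at most $r-1$ row steps. Set the $y_k$ equal to the values of the column steps and the $z_k$ equal to the values of the row steps, and set unused variables to zero. Then for $\rho\supseteq\lambda^0$, we have $\Xi_\rho\ne0$ if and only if $\rho\supseteq\lambda$.
\end{lemma}

\begin{proof}
Consider a column step whose top cell is $(i,j)$. Its factor in $\Xi_\rho$ vanishes exactly when $\rho'_i=j$. If $\rho$ contains the partition before the step, then $\rho'_i\ge j$. In that case the factor is nonzero exactly when $(i,j)\in\rho$, that is, when $\rho$ contains the partition after the step. Row steps are symmetric, and the lemma follows by induction on the number of steps.
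\end{proof}

\begin{lemma}\label{lem:support}
If $c_\rho\ne0$, then $\rho=\rho(\nu)$ for some $\nu\subseteq\mu$.
\end{lemma}

\begin{proof}
If $\rho\not\supseteq\mu$, then $(r-1,s-1)\notin\rho$, so Lemma~\ref{lem:steps} applies with $\lambda^0=\emptyset$ and $\lambda=\rho$. Only one term survives in Lemma~\ref{lem:relation}, so $c_\rho=0$.

Now let $\rho\supseteq\mu$. Let $\nu$ be the partition formed by the cells of $\rho$ in rows $\ge r$, and let $\kappa$ be the partition formed by the other cells of $\rho/\mu$. Then $|\nu|+|\kappa|=n$. Unless $\nu\subseteq\mu$ and $\kappa=\nu^c$, there is a cell $(i,j)\in\mu$ with $(i,j)\notin\nu$ and $(r-1-i,s-1-j)\notin\kappa$. Starting from $\mu$, build first $\kappa$ and then $\nu$. This takes at most $(s-1-j)+j$ column steps and at most $(r-1-i)+i$ row steps. Apply Lemma~\ref{lem:steps} with $\lambda^0=\mu$ and $\lambda=\rho$. By the first paragraph only one term survives again, so $c_\rho=0$.
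\end{proof}

\subsection{How one move changes the weight}\label{sec:move}

Write $c_\nu$ for $c_{\rho(\nu)}$. Let $\nu^+=\nu\cup\{(i,j)\}\subseteq\mu$, so that $\sigma_{\nu^+}$ differs from $\sigma_\nu$ in one entry. Put $\kappa=(\nu^+)^c$ and
\[
\alpha=q^{r+i}t^j,\qquad\beta=\theta/\alpha,\qquad E=q^{-r}E_\nu+t^{-s}E_\kappa,\qquad X_0=E+qt(\alpha^{-1}+\beta^{-1}).
\]
Then $C_{\nu^+}-C_\nu=\alpha-\beta$, and $\alpha\neq\beta$.

\begin{lemma}\label{lem:ratio1}
The Laurent polynomial $(\beta-\alpha)X_0$ has no constant term, and
\[
c_{\nu^+}=-\Exp[(\beta-\alpha)X_0]\,c_\nu .
\]
\end{lemma}

\begin{proof}
Let $\lambda=\rho(\nu)\cap\rho(\nu^+)$. The cell $(i,j)$ is addable to $\nu$, and $(r-1-i,s-1-j)$ is addable to $\kappa$. As in the last proof, we build $\lambda$ from $\mu$, now with exactly $s-1$ column steps and $r-1$ row steps. The only partitions of the form $\rho(\cdot)$ containing $\lambda$ are $\rho(\nu)$ and $\rho(\nu^+)$. Hence
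\[
c_\nu\,\Xi_{\rho(\nu)}+c_{\nu^+}\,\Xi_{\rho(\nu^+)}=0,
\]
and both values of $\Xi$ are nonzero. Each of them is $\Exp$ of a Laurent polynomial with no constant term. The first of these polynomials minus the second is $(\beta-\alpha)\bigl((1-t)\sum y_k+(1-q)\sum z_k\bigr)$.

It remains to see that $(1-t)\sum y_k+(1-q)\sum z_k=X_0$. Summing $M\bar B_\nu$ over the first $j$ columns, and then over what remains of the first $i$ rows, gives
\[
(1-t)\sum_{b<j}q^{1-\nu_b}t^{-b}+(1-q)\sum_{b<i}q^{-b}t^{1-\nu'_b}=M\bar B_\nu-qt+q^{1-i}t^{1-j}.
\]
So the steps that build $\nu$ contribute $q^{-r}E_\nu+qt/\alpha$. In the same way, the steps that build $\kappa$ contribute $t^{-s}E_\kappa+qt/\beta$.
\end{proof}

\begin{lemma}\label{lem:ratio2}
We have $\Theta_{\nu^+}-\Theta_\nu=(\beta-\alpha)X_0+\beta/\alpha-\alpha/\beta$.
\end{lemma}

\begin{proof}
Since $q^{r-1}t^{s-1}\bar B_{\nu^c}=B_\mu-B_\nu$ and $MB_\mu=(1-q^r)(1-t^s)$, we find
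\[
\frac{\theta}{M}\,q^{-r}t^{-s}E_\nu E_{\nu^c}=N_\nu-(q^r+t^s)\bar B_\nu-qtB_\mu+\frac{q^{r+1}t^{s+1}}{M}.
\]
Therefore $\Theta_\nu=\frac\theta M\,h_2[q^{-r}E_\nu+t^{-s}E_{\nu^c}]$, up to a term independent of $\nu$. The argument of $h_2$ is $E+M/\beta$ for $\nu$, and it is $E+M/\alpha$ for $\nu^+$. Using $h_2[M]=(1+qt)M$ and $\theta=\alpha\beta$, we get
\[
\Theta_{\nu^+}-\Theta_\nu=(\beta-\alpha)E+(1+qt)(\beta/\alpha-\alpha/\beta),
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
We have $E_\mu=qt(q^{-r}t^{-s}-q^{-r}-t^{-s})$, which gives $\Theta_\emptyset=q^rt^{-s}\bar B_\mu$. This has no constant term, so by the last two lemmas no $\Theta_\nu$ has one. Next, $d_\nu/d_{\nu^+}=\beta/\alpha$ and
\[
\frac\beta\alpha\,\Exp[\beta/\alpha-\alpha/\beta]=-1 .
\]
So $\wt(\nu)/d_\nu$ satisfies the same recursion as $c_\nu$. Together with Lemma~\ref{lem:support}, this proves the first identity.

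For the second, let $X$ be a single variable $x$ in \eqref{eq:lowest}, and divide by $\Exp[-xB_\mu]$. We obtain $\sum_\nu c_\nu\prod_{w\in C_\nu}(1-xw)=T_\mu^2x^n+O(x^{n+1})$. Now compare the coefficients of $x^n$.
\end{proof}

\section{Positivity of two-strand superpolynomials}\label{sec:pos}

The terms of $\cP_m$ are rational functions, and their sum involves cancellation. In this section we show that the result is always positive.

\begin{theorem}\label{thm:pos}
For all $r,s,m\ge1$, the sum $\cP_m$ is a Laurent polynomial with nonnegative integer coefficients, and it equals $(m+(m+1)a)^{rs}$ at $q=t=1$. Hence Cherednik's positivity conjecture holds for every knot $T(2,2m+1)$ and every rectangle.
\end{theorem}

We interpret $\cP_m$ as an Euler characteristic, and then show that the higher cohomology vanishes. Let $\cO=\C[x,y]$. The torus $\mathbb T=(\C^*)^2$ acts so that $x$ and $y$ have weights $q$ and $t$. The Hilbert scheme $\Hilb^k$ of ideals of colength $k$ in $\cO$ is smooth and irreducible of dimension $2k$. Its cotangent space at the monomial ideal $\fa_\lambda$ has character $N_\lambda$. The ideals supported at a given point form an irreducible variety of dimension $k-1$ \cite{Br}.

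\subsection{The family of Lagrangian submodules}

The following property of canonical modules in codimension two is classical. We include a proof because we need the character.

\begin{lemma}\label{lem:sym}
If $\fa\in\Hilb^k$, then $\Sym^2_\cO\bigl((\cO/\fa)^*\bigr)$ has dimension $k$. For $\fa=\fa_\lambda$, its character is $R_\lambda$.
\end{lemma}

\begin{proof}
Dualizing a Hilbert--Burch resolution gives $0\to F_2\to F_1\to F_0\to(\cO/\fa)^*\to0$, with $F_2$ of rank one. Consider the complex
\[
0\to\wedge^2F_1\to F_1\otimes F_0\to\Sym^2F_0 ,
\]
whose cokernel is the module in question. Away from the support of $\cO/\fa$, the map $F_1\to F_0$ is onto with kernel of rank one, so the complex is exact there. It has length two, so by the acyclicity lemma it is a resolution. The construction can be made in families, locally on $\Hilb^k\times\C^2$. Hence the cokernel is flat over $\Hilb^k$, and its dimension is $k$, as it is for reduced $\fa$.

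For $\fa_\lambda$, the generator of $F_2$ has weight $qt$. So the generators of $F_0$ minus those of $F_1$ have character $E_\lambda$, and the cokernel has character $h_2[E_\lambda]/M$.
\end{proof}

Let $\cB\subseteq\Hilb^n$ be the open set of local complete intersections. Equivalently, $I\in\cB$ when $A=\cO/I$ is Gorenstein. Let $\cA$ be the tautological bundle of algebras on $\cB$. Let $W$ be a vector space with basis $f,g$ of weights $q^r,t^s$, and put $V=\cA\otimes W$.

\begin{definition}
Let $\pi:\cY\to\cB$ be the projective $\cB$-scheme of rank $n$ subbundles $S\subset V$ that are $\cA$-submodules and on which the determinant $V\times V\to\cA$ vanishes. Put $Q=V/S$.
\end{definition}

Fix $I\in\cB$ and a linear form generating $A^*$. Composing this form with the determinant gives a symplectic form on $A\otimes W$, and the fiber $Y_I$ consists of the Lagrangian submodules. If $I$ is reduced, then $Y_I=(\mathbb P^1)^n$ and $Q$ is the sum of the $n$ bundles $\cO(1)$ pulled back from the factors. For an ideal $J\subseteq A$, let $J^\perp$ be its annihilator, so that $J\cong(A/J^\perp)^*$.

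\begin{proposition}\label{prop:Y}
The scheme $\cY$ is smooth and irreducible of dimension $3n$. The map $\pi$ is flat, and its fibers are irreducible and reduced.
\end{proposition}

\begin{proof}
Let $\C^*$ scale $f$. The fixed points are the submodules $S=Jf\oplus J^\perp g$, and the fixed scheme is the scheme of pairs $I\subseteq\fa$, where $J=\fa/I$. Let $k$ be the colength of $\fa$. The invariant part of the tangent space of $\cY$ at such a point is the kernel of
\begin{equation}\label{eq:fixed}
\Hom(\fa,\cO/\fa)\oplus\Hom(I,\cO/I)\longrightarrow\Hom(I,\cO/\fa).
\end{equation}
Since $I/I^2$ is free of rank two over $A$, this map is onto, and its kernel has dimension $2n$. The moving part lies in the tangent space of $Y_I$. That space consists of the symmetric $A$-linear maps $S\to V/S=S^*$, so it is $(\Sym^2_AS)^*$. The moving part is therefore
\begin{equation}\label{eq:moving}
\Sym^2_A(Jf)^*\oplus\Sym^2_A(J^\perp g)^*,
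\end{equation}
which has dimension $n$ by Lemma~\ref{lem:sym}. So the tangent space has dimension $3n$.

Next we show that each fixed point is a limit of points with $I$ reduced. For large $d$, the triples $(\fa,p_1,p_2)$ with $p_1,p_2\in\fa$ of degree at most $d$ form a vector bundle over $\Hilb^k$. By Bertini's theorem, $p_1$ and $p_2$ meet transversally for a general triple. Choose $p_1,p_2$ that generate $I$ near its support, and deform $(\fa,p_1,p_2)$ to a general triple. The common zeros near the support of $I$ then give the required deformation of $(I,\fa)$.

The part of $\cY$ with $I$ reduced is irreducible of dimension $3n$. Hence $\cY$ is smooth at all fixed points, and these points lie in the closure of that part. Every nonempty closed $\C^*$-stable subset contains a fixed point. So $\cY$ is smooth and irreducible.

Finally, let $S\in Y_I$, and let $Jf$ be its projection to $Af$. Then $S$ is the graph of a symmetric $A$-linear map $J\to A/J^\perp=J^*$. If $J$ has colength $k$, these maps form a vector space of dimension $n-k$, by Lemma~\ref{lem:sym}. For $k\ge1$, the ideals of colength $k$ in $A$ form a family of dimension at most $k-1$. So $Y_I$ is the union of an open affine space of dimension $n$, where $k=0$ and $\pi$ is smooth, and a closed set of smaller dimension. It follows that $\pi$ is flat. Its fibers are therefore Cohen--Macaulay of pure dimension $n$, and so they are irreducible and reduced.
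\end{proof}

From now on, let $Y$ be the fiber over $I_\mu=(x^r,y^s)$.

\begin{proposition}\label{prop:loc}
For $m\ge1$, we have $\cP_m=\sum_ka^k\,\chi_{\mathbb T}\bigl(Y,\wedge^kQ\otimes(\det Q)^{m-1}\bigr)$. Also $\sum_\nu\wt(\nu)=\chi_{\mathbb T}(Y,\cO_Y)$.
\end{proposition}

\begin{proof}
The weights of $V$ at $I_\mu$ are distinct. So the $\mathbb T$-fixed points of $Y$ are the submodules $Jf\oplus J^\perp g$ with $J=\fa_\nu/I_\mu$, and they are isolated fixed points of $\cY$. At such a point $Q$ has character $C_\nu$.

We compute the character of $T^*\cY$ minus that of $T^*\cB$. By \eqref{eq:fixed}, the invariant part gives $N_\nu-(q^r+t^s)\bar B_\nu$. The symplectic form pairs weights whose product is $\theta$, so $J^\perp g\cong\theta q^{-r}(\cO/\fa_\nu)^*$ and $Jf\cong\theta t^{-s}(\cO/\fa_{\nu^c})^*$. The dual of \eqref{eq:moving} must be twisted by $\theta^{-1}$, and by Lemma~\ref{lem:sym} it gives $\theta q^{-2r}R_\nu+\theta t^{-2s}R_{\nu^c}$. The total is $\Theta_\nu$. Since $\pi$ is flat, $\cO_Y$ is the derived pullback of the point $I_\mu$. The localization formula on $\cY$ now gives both identities.
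\end{proof}

\subsection{A vanishing theorem}

\begin{theorem}\label{thm:vanish}
We have $R^i\pi_*(Q^{\otimes k})=0$ for all $i>0$ and $k\ge0$.
\end{theorem}

Let $G=GL_n$ and $\g=\mathfrak{gl}_n$, and let $\mathfrak C\subset\g^2$ be the variety of commuting pairs. We view a commuting pair as an $\cO$-module of length $n$. We use three known results.
\begin{enumerate}
\item[(Ha)] \cite{Ha} The reduced fiber product $X_n$ of $\Hilb^n$ and $\C^{2n}$ over $\C^{2n}/S_n$ is normal and Gorenstein. Its structure sheaf pushes forward to a vector bundle $P$ on $\Hilb^n$. Each fiber $P_I$ is a quotient of $\C[\C^{2n}]$ that affords the regular representation. It satisfies $P_I^{S_{n-1}}=\cO/I$ and $P_I^*\cong P_I\otimes\mathrm{sgn}$. The Frobenius series of $P_{I_\mu}$ is $\Ht_\mu$.
\item[(Gi)] \cite[\S\S1.3, 1.6]{Gi} The normalization $\mathfrak X$ of the reduced fiber product of $\mathfrak C$ and $\C^{2n}$ over $\C^{2n}/S_n$ is Cohen--Macaulay of dimension $n^2+n$. Let $\mathcal R$ be the pushforward of $\cO_{\mathfrak X}$ to $\g^2$. On the variety of triples $(\mathfrak b,x,y)$, with $\mathfrak b$ a Borel subalgebra containing $x$ and $y$, the commutator is a section of the bundle $\mathfrak n=[\mathfrak b,\mathfrak b]$. The derived pushforward to $\g^2$ of its Koszul complex is $\mathcal R$.
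\item[(Ba)] \cite{Ba} The commuting nilpotent pairs in $\mathfrak{gl}_k$ form an irreducible variety of dimension $k^2-1$, whose general member is a cyclic module.
\end{enumerate}

Let $Z=\g^2\times(\C^n)^2$, and let $U\subset Z$ be the open set where the two vectors generate $\C^n$ under the two matrices. The group $G$ acts freely on $U$. Put $\mathcal N=U/G$. Sending $S$ to the module $Q$, with the images of $f$ and $g$, embeds $\cY$ as a closed subscheme of $\cB\times\mathcal N$. Under this embedding $Q$ corresponds to the representation $\C^n$. We use the same names for sheaves on $\g^2$ and for the sheaves they induce on $Z$ and $\mathcal N$.

\begin{lemma}\label{lem:window}
We have $H^i(\mathcal N,\mathcal R\otimes Q^{\otimes k})=0$ for all $i>0$ and $k\ge0$.
\end{lemma}

\begin{proof}
Call a representation $E$ of $G$ \emph{admissible} if, for each $p$, any $p$ coordinates of any weight of $E$ have sum at least $-p(n-p)$. We claim that then
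\begin{equation}\label{eq:local}
H^*_{Z\setminus U}(Z,E\otimes\cO_Z)^G=0 .
\end{equation}
Stratify $Z\setminus U$ by the codimension $p\ge1$ of the subspace $L$ generated by the two vectors. The stratum is smooth. It equals $G\times_{G_L}\Sigma$, where $G_L$ is the stabilizer of a fixed $L$ and $\Sigma$ is the set of points that generate $L$. Let $\zeta$ be a one-parameter subgroup acting with weight $0$ on $L$ and weight $1$ on a complement. The normal bundle $N$ of the stratum has rank $p(n-p)+2p$ and $\zeta$-weight $1$. The local cohomology along the stratum is filtered by the sheaves $E\otimes\det N\otimes\Sym^jN$, whose $\zeta$-weights are at least $2p$. Now $\Sigma$ is an affine bundle over its $\zeta$-fixed locus, and the fiber coordinates have positive weight. So do the linear forms on the Lie algebra of the unipotent radical of $G_L$. Hence these sheaves have no $G$-invariant cohomology, and \eqref{eq:local} follows.

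The variety of triples in (Gi) is cut out of $G/B\times\g^2$ by a regular section of $(\g/\mathfrak b)^{\oplus2}$. So $\mathcal R$ lies in the triangulated category generated by the complexes $R\Gamma(G/B,\C_\gamma)\otimes\cO_{\g^2}$, where $\gamma=\sum_{\alpha>0}c_\alpha\alpha$ with $-2\le c_\alpha\le1$. Let $\delta$ be half the sum of the positive roots. Any $p$ coordinates of $\gamma+\delta$ have sum at most $\frac32p(n-p)$. By Bott's theorem, the cohomology of $\C_\gamma$ is zero or irreducible, with highest weight of the form $w(\gamma+\delta)-\delta$. The first $p$ coordinates of this weight have sum at most $p(n-p)$, and all $n$ coordinates have sum $0$. So the representation is admissible, and it remains so after tensoring with $(\C^n)^{\otimes k}$.

By \eqref{eq:local}, the invariant cohomology of $\mathcal R\otimes(\C^n)^{\otimes k}$ is the same on $U$ as on $Z$. It vanishes in positive degrees because $\mathcal R$ is a sheaf and $Z$ is affine.
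\end{proof}

Let $\mathcal W=X_n\times_{\C^{2n}}\mathfrak X$. Let $\cK$ be the sign-isotypic part of the pushforward of $\cO_{\mathcal W}$ to $\Hilb^n\times\g^2$.

\begin{lemma}\label{lem:kernel}
The $2n$ equations defining $\mathcal W$ in $X_n\times\mathfrak X$ form a regular sequence. On $\cB\times\mathcal N$, the sheaf $\cK$ is isomorphic to $\pi^*\mathcal L$ for some line bundle $\mathcal L$ on $\cB$.
\end{lemma}

\begin{proof}
The scheme $\mathcal W$ is finite over the fiber product of $\Hilb^n$ and $\mathfrak C$ over $\C^{2n}/S_n$. Stratify $\C^{2n}/S_n$ by multiplicities. By \cite{Br} and (Ba), the part of the fiber product over a stratum with $p$ distinct points is irreducible, of dimension
\[
2p+(n-p)+(n^2-p)=n^2+n .
\]
The product $X_n\times\mathfrak X$ is Cohen--Macaulay of dimension $n^2+3n$, so the equations form a regular sequence. Hence $\cK$ is Cohen--Macaulay, and its support is the union of the closures of some of these parts.

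We claim that only the part with $p=n$ occurs. A general point of any other part consists of an ideal $I$ and a cyclic module whose annihilator $I'$ differs from $I$. The cyclic locus of $\mathfrak C$ maps smoothly to $\Hilb^n$, and $X_n$ is normal. So over this locus $\mathfrak X$ is the pullback of $X_n$, and the fiber of $\cK$ at our point is $(P_I\otimes_{\C[\C^{2n}]}P_{I'})^{\mathrm{sgn}}$. By (Ha), its dual is the space of $S_n$-equivariant $\C[\C^{2n}]$-linear maps $P_I\to P_{I'}$. Such a map sends $1$ to a multiple of $1$. If it were nonzero, then $P_I$ and $P_{I'}$ would be the same quotient, and so $I=I'$. This proves the claim.

Over the reduced ideals, $\cK$ is a line bundle on $\cY$, pulled back from $\cB$. Since $\cY$ is irreducible and $\cK$ has no embedded components, $\cK$ is a Cohen--Macaulay $\cO_\cY$-module of rank one. As $\cY$ is smooth, $\cK$ is a line bundle. It is trivial on the generic fiber of $\pi$, and all fibers are irreducible and reduced. So it is pulled back from $\cB$.
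\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
By Lemma~\ref{lem:kernel}, the Koszul complex gives a finite left resolution of $\cO_{\mathcal W}$ by direct sums of copies of $P\boxtimes\mathcal R$. By Lemma~\ref{lem:window}, the sheaf $P\boxtimes(\mathcal R\otimes Q^{\otimes k})$ has no higher direct images under $\cB\times\mathcal N\to\cB$. So the same is true of $\cO_{\mathcal W}\otimes Q^{\otimes k}$, and of its direct summand $\pi^*\mathcal L\otimes Q^{\otimes k}$.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:compact} and \ref{thm:pos}}\label{sec:finish}

Since $\pi$ is flat and projective, Theorem~\ref{thm:vanish} and base change show that $\pi_*(Q^{\otimes k})$ is a vector bundle with fibers $H^0(Y_I,Q^{\otimes k})$, and that $H^i(Y_I,Q^{\otimes k})=0$ for $i>0$.

Taking $k=0$ in this statement and using Proposition~\ref{prop:loc} gives $\sum_\nu\wt(\nu)=1$. With Proposition~\ref{prop:expansion}, this proves Theorem~\ref{thm:compact}.

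For $m\ge1$, the bundle $\wedge^kQ\otimes(\det Q)^{m-1}$ is a direct summand of a tensor power of $Q$. Hence
\begin{equation}\label{eq:H0}
\cP_m=\sum_{k=0}^na^k\,\ch H^0\bigl(Y,\wedge^kQ\otimes(\det Q)^{m-1}\bigr),
\end{equation}
which has nonnegative integer coefficients. The dimensions can be computed on the fiber $(\mathbb P^1)^n$, where they give $(m+(m+1)a)^n$. Theorems~\ref{thm:GN} and \ref{thm:compact} now complete the proof of Theorem~\ref{thm:pos}. \qed

\section{A positive compact formula for the trefoil}\label{sec:trefoil}

For $m=1$ we can make \eqref{eq:H0} explicit. Call a filling of $\mu$ \emph{trefoil} if every entry in row $i$ lies in $\{1,\ i+2,\ r+i+2\}$. Let $k_i$ and $l_i$ be the numbers of entries in row $i$ equal to $i+2$ and $r+i+2$, respectively.

\begin{theorem}\label{thm:trefoil}
For every rectangle $\mu=(r^s)$,
\[
\cP_1=\sum_\sigma q^{\maj(\sigma)}t^{\inv(\sigma)}\perm_t(\sigma)\prod_{i=0}^{r-1}(aq^r)^{k_i}(at^s)^{l_i}\,t^{\binom{k_i}2+\binom{l_i}2},
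\]
where $\sigma$ runs over the sorted trefoil fillings of $\mu$.
\end{theorem}

For $\mu=(2)$ there are nine such fillings, and they give the nine monomials of Example~\ref{ex:two}.

\begin{proof}
Let $\mathcal Q_k$ be the part of $P\otimes W^{\otimes k}$ on which $S_k$ acts by the sign and $S_{n-k}$ acts trivially. The natural map $\cA^{\otimes k}\to P^{S_{n-k}}$ is onto, so $\mathcal Q_k$ is a quotient of $\wedge^kV$. Over a reduced ideal, this quotient is the map $\wedge^kV\to H^0(Y_I,\wedge^kQ)$. We therefore get a map $\mathcal Q_k\to\pi_*\wedge^kQ$ of vector bundles of the same rank, which is an isomorphism over the reduced ideals.

We check that it is also onto at ideals with one double point and $n-2$ simple points. By the K\"unneth formula, it suffices to treat $A=\C[\epsilon]/(\epsilon^2)$. Here $H^0(Q)$ and $H^0(\wedge^2Q)$ both have dimension $4$. The map $V\to H^0(Q)$ is injective, since no nonzero vector lies in every $S$. On the open set $S=A\bigl(f+(b+b'\epsilon)g\bigr)$, the sections coming from $\wedge^2V$ include $1,b,b',b^2$. So both maps are onto. The determinant of $\mathcal Q_k\to\pi_*\wedge^kQ$ thus vanishes on no divisor, and the map is an isomorphism.

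By (Ha) and \eqref{eq:H0}, it follows that $\cP_1=\sum_ka^k\langle\Ht_\mu,\,h_{n-k}\,e_k[(q^r+t^s)X]\rangle$. This is the superization of $\Ht_\mu$ in one positive letter of weight $1$ and two negative letters of weights $aq^r$ and $at^s$. By \cite[Section 4]{HHL}, it is the sum of $q^{\maj}t^{\inv}$ times the weights of the entries, over all fillings by $1<\bar2<\bar3$. In these statistics a negative letter counts as larger than itself.

In row $i$, replace $\bar2$ by $i+2$ and $\bar3$ by $r+i+2$. This is a bijection onto the trefoil fillings. It preserves every comparison of an entry with an entry in the row below, and every comparison within a row except those between equal negative letters. So it preserves $\maj$, and by \eqref{eq:triple} it lowers $\inv$ by $\sum_i\bigl(\binom{k_i}2+\binom{l_i}2\bigr)$. Inversion flips only permute entries within rows. Hence the trefoil fillings are a union of families, and the numbers $k_i,l_i$ are constant on each family. Theorem~\ref{thm:families} gives the formula.
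\end{proof}

Two problems remain. First, for $m\ge2$ our proof of positivity is geometric, and we do not know a positive tableau formula like Theorem~\ref{thm:trefoil}. Second, the group $GL(W)$ acts on $Y$, so the spaces in \eqref{eq:H0} carry a fourth grading. It would be good to compare them with the quadruply graded colored homology proposed by Gorsky, Gukov and Sto\v si\'c \cite{GGS}.

\end{document}
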